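\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Exponentials on Frobenius neighborhoods]{Unrestricted
representations of Lie algebras from exponentials on Frobenius
neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ug}{U_{\chi}({\mathfrak g})}
\newcommand{\spr}{{\mathcal B}^{\chi}}

\begin{document}

\begin{abstract}
A theorem of Mirkovi\'c and Rumynin asserts that the sections of an
equivariant line bundle on certain Frobenius neighborhoods in the flag
variety form a representation with a nilpotent $p$-character. We show
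that, as stated, it fails for ${\mathfrak{sl}}_4$ in every
characteristic. It becomes true, under the same hypotheses, after a
twist by a canonical line bundle that is trivial on the underlying
variety. The proof uses only a truncated exponential and Jacobson's
formula.
\end{abstract}

\maketitle

Let $\g$ be the Lie algebra of a simply connected semisimple group $G$
in characteristic $p>0$, and let $\B$ be the flag variety. A
representation of $\g$ has $p$-character $\chi\in\g^\ast$ if
$x^p-x^{[p]}$ acts by the scalar $\chi(x)^p$ for all $x\in\g$. Such
representations are the modules over the reduced enveloping algebra
$\ug$. Following a suggestion of Humphreys, Mirkovi\'c and Rumynin
\cite{mr} looked for them near the Springer fiber $\spr$ of a nilpotent
$\chi$. They single out a class of smooth subvarieties of $\spr$, called
$\chi$-nice, and write $\widehat Z$ for the Frobenius neighborhood of
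$Z$ in $\B$. Their main result \cite[Theorem 4.3.2]{mr} is the following
statement.
\begin{itemize}
\item[$(\ast)$] {\em For a subscheme $Z$ of a $\chi$-nice variety $X$
and a $G$-equivariant line bundle $\FF_\lambda$ on $\B$, the space
$\Gamma(\widehat Z,\FF_\lambda)$ is canonically a $\ug$-module.}
\end{itemize}
Their argument passes through central extensions of Frobenius kernels,
quotients by groupoid schemes, and duality for Hopf algebroids.

Statement $(\ast)$ cannot be proved as it stands, because it is false
(Theorem~\ref{false}). The purpose of this paper is to correct it and to
give an elementary proof. We keep all the hypotheses and replace
$\FF_\lambda$ by $\FF_\lambda\otimes\EE$, where $\EE$ is a canonical
line bundle on $\widehat X$, trivial on $X$ and independent of $Z$ and
$\lambda$. The twist can be dropped for points and for partial flag
varieties, which give the explicit modules studied in \cite[5.1]{mr}.

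In Section 1 we restate the condition of being $\chi$-nice. Section 2
contains the counterexample and is not needed for the proofs that
follow. The corrected theorem (Theorem~\ref{main}) is proved in
Section 3. In Section 4 we compare it with $(\ast)$ and locate the gap
in the original argument.

Here is the idea of the proof. Being $\chi$-nice means that, locally,
there is a function $f$ vanishing on $X$ with $x(f)=\chi(x)$ on $X$ for
all $x\in\g$. The operators $x+x(f)$ describe the action of $\g$ on
multiples of a symbol $e^f$. They have $p$-character $\chi$ on
$\widehat X$, since $x(f)^p=\chi(x)^p$ there. Two choices of $f$ agree
to first order along $X$, and this is enough for the exponential of
their difference to exist on $\widehat X$. So the symbols $e^f$ generate
a line bundle, which is $\EE$.

The closest work after \cite{mr} uses the Azumaya algebra of crystalline
differential operators. Bezrukavnikov, Mirkovi\'c and Rumynin
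\cite[Sections 2 and 5]{bmr} split it on Springer fibers for large $p$,
and relate splittings to line bundles with connection on Frobenius
neighborhoods. Its functoriality, proved by Bezrukavnikov and Braverman
\cite[Section 3]{bb}, gives a splitting on the conormal bundle of any
smooth subvariety. The existence of a suitable twist can be extracted
from that theory, and we do not claim it as new. Our contribution is the
counterexample and a direct construction that needs neither this theory
nor groupoids. Two ingredients are borrowed. The computation of
$(x+x(f))^p$ is the classical one for the $p$-curvature of a rank one
connection \cite{kat}. Gluing connections by truncated exponentials is
the method by which Lan, Sheng and Zuo \cite{lsz} recover the inverse
Cartier transform of Ogus and Vologodsky \cite{ov}.

\subsection{Notational conventions}
The ground field $\KK$ is algebraically closed, and its characteristic
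$p>0$ is arbitrary. Statements and numbers quoted from \cite{mr} are
those of the arXiv version.

\subsubsection{Action of $\g$}
An element $x\in\g$ defines a vector field $\mu(x)$ on $\B$, and we
write $x(a)$ for the derivative of a function $a$ along it. The map
$\mu$ respects brackets and $p$-th powers, and its image spans every
tangent space. On a $G$-equivariant line bundle $\FF_\lambda$, the
differential of the action gives operators $\rho(x)$ with
\begin{equation}\label{rho}
[\rho(x),a]=x(a),\qquad [\rho(x),\rho(y)]=\rho([x,y]),\qquad
\rho(x)^p=\rho(x^{[p]}).
\end{equation}

\subsubsection{Frobenius neighborhoods}
The ideal of $\widehat Z$ is generated by the $p$-th powers of the
functions in the ideal of $Z$. If $Z$ is only locally closed, we work in
an open subset of $\B$ in which it is closed. Derivations kill $p$-th
powers, so vector fields on $\B$ act on $\OO_{\widehat Z}$, and the
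operators $\rho(x)$ act on $\FF_\lambda|_{\widehat Z}$.

\subsubsection{Jacobson's formula}
In an associative algebra of characteristic $p$,
\begin{equation}\label{jac}
(A+B)^p=A^p+B^p+\sum_{i=1}^{p-1}s_i(A,B),
\end{equation}
where $is_i(A,B)$ is the coefficient of $T^{i-1}$ in
$(\mathrm{ad}(TA+B))^{p-1}(A)$. The same identity for the operation
$^{[p]}$ is an axiom of restricted Lie algebras \cite[V.7]{jac}.

\section{Nice subvarieties}

In this section $X$ is a smooth subvariety of $\B$ with ideal sheaf
$\II$ and normal bundle $N$. We extend $\chi\in\g^\ast$ to
$\OO\otimes\g$ by $\OO$-linearity.

\subsection{The splitting condition}
We recall the hypothesis of $(\ast)$ from
\cite[3.2.3, 3.3.6, 4.3.1]{mr}.

\subsubsection{}
Let $\g_\chi=\g\oplus\KK c$, where $c$ is central, $\mu(c)=0$, and
$$(x+\alpha c)^{[p]}=x^{[p]}+(\chi(x)^p+\alpha^p)c.$$
The brackets of $\g$ and $\g_\chi$ extend to $\OO_\B\otimes\g$ and
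$\OO_\B\otimes\g_\chi$ by the Leibniz rule. The $p$-th powers extend by
(\ref{jac}) and the rule
\begin{equation}\label{hoch}
(av)^{[p]}=a^pv^{[p]}+\mu(av)^{p-1}(a)\,v,\qquad a\in\OO_\B.
\end{equation}
Let $\BG_X$ be the kernel of the surjection $\OO_X\otimes\g\rightarrow N$
induced by $\mu$. The sheaves $\BG_X$ and $\BG_X\oplus\OO_Xc$ inherit
the operations: one extends sections off $X$, operates, and restricts.

\subsubsection{Definition}
The smooth variety $X$ is {\em $\chi$-nice} if the inclusion
$\BG_X\rightarrow\BG_X\oplus\OO_Xc$ preserves $p$-th powers.

\subsection{Primitives}

\subsubsection{Definition}
A {\em primitive} of $\chi$ on an open set $U\subseteq\B$ is a function
$f\in\II(U)$ such that $x(f)-\chi(x)\in\II(U)$ for all $x\in\g$.

\subsubsection{Proposition}\label{prim}
The following conditions are equivalent.
\begin{enumerate}
\item $X$ is $\chi$-nice.
\item $\chi$ vanishes on $\BG_X$.
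\item $\chi$ has a primitive near every point of $X$.
\end{enumerate}
Moreover, any two primitives differ by a section of $\II^2$.

\subsubsection{Proof}
Let $\gamma:\OO_\B\otimes\g\rightarrow\OO_\B\otimes\g_\chi$ be the
inclusion, and put $\delta(v)=\gamma(v)^{[p]}-\gamma(v^{[p]})$. Since
$\gamma$ respects brackets and $\mu$, the last terms of (\ref{jac}) and
(\ref{hoch}) cancel in $\delta$. So $\delta$ is additive and
$\delta(av)=a^p\delta(v)$. The equality $\delta(v)=\chi(v)^pc$ holds for
$v\in\g$, hence for all $v$ (compare \cite[3.3.8]{mr}). As $X$ is
reduced, (1) and (2) are equivalent.

The pairing $(f,x)\mapsto x(f)|_X$ identifies $\II/\II^2$ with the dual
of $N$, that is, with the linear forms on $\OO_X\otimes\g$ that vanish
on $\BG_X$. A primitive is a section of $\II$ whose class is the form
$\chi$. The remaining claims follow. $\Box$

\section{A counterexample}

\subsection{A nice threefold}

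\subsubsection{}\label{example}
Let $G=SL_4$ act on $\KK^4$ with basis $e_1,\ldots,e_4$, and let
$E_{ij}$ be the matrix units. Put $\chi(x)=x_{41}$, the coefficient of
$e_4$ in $xe_1$. This functional is nilpotent, as it vanishes on the
upper triangular matrices. It also vanishes on its own centralizer, as
required in \cite[1.4.2]{mr}, because
$\chi(x)=\chi([x,E_{11}-E_{22}])$.

In the Grassmannian of planes in $\KK^4$, consider the projective line
$$C=\{W\mid e_1\in W\subset\langle e_1,e_2,e_3\rangle\}.$$
The map $\pi$ sending a flag to its plane is a Zariski locally trivial
bundle with fiber ${\mathbb P}^1\times{\mathbb P}^1$. Thus
$X=\pi^{-1}(C)$ is a smooth closed threefold in $\B$.

\subsubsection{Theorem}\label{false}
The variety $X$ is $\chi$-nice, but the space
$\Gamma(\widehat X,\OO)$ is one-dimensional and has no structure of a
$\ug$-module. Hence $(\ast)$ fails for $Z=X$ and $\lambda=0$, for every
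$p$.

\subsubsection{Proof}
Suppose that $\mu(x)$ is tangent to $X$ at a flag with plane $W$. Then
the map $W\rightarrow\KK^4/W$ induced by $x$ is a tangent vector to $C$.
It kills $e_1$, because all planes of $C$ contain $e_1$. So
$xe_1\in W\subset\langle e_1,e_2,e_3\rangle$ and $\chi(x)=0$. By
Proposition~\ref{prim}, $X$ is $\chi$-nice.

Let $\widehat C$ be the Frobenius neighborhood of $C$ in the
Grassmannian. Then $\widehat X=\pi^{-1}(\widehat C)$, so
$\Gamma(\widehat X,\OO)=\Gamma(\widehat C,\OO)$. We cover $C$ by the two
affine charts
\begin{align*}
W&=\langle\, e_1+ae_3+ze_4,\ e_2+te_3+be_4\,\rangle,\\
W&=\langle\, e_1+a'e_2+z'e_4,\ e_3+t'e_2+b'e_4\,\rangle,
\end{align*}
in which $C$ is given by $a=b=z=0$ and by $a'=b'=z'=0$. On the overlap,
$$t'=1/t,\qquad a'=-a/t,\qquad b'=b/t,\qquad z'=z-ab/t,$$
and the inverse substitution has the same form. A function on
$\widehat C$ is a pair of polynomials $\varphi,\psi$, of degree less
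than $p$ in each of the last three variables, such that
$$\varphi(t,a,b,z)=\psi(1/t,\,-a/t,\,b/t,\,z-ab/t)$$
in the ring $\KK[t,t^{-1},a,b,z]/(a^p,b^p,z^p)$.

The left side contains no negative powers of $t$, and the right side
contains no positive ones. Both therefore equal the coefficient of $t^0$
on the right, which is $q(z)=\psi(0,0,0,z)$. So $\varphi$ depends on its
last variable only. By symmetry so does $\psi$, and the equation becomes
$$q(z)=q(z-ab/t).$$
The coefficient of $t^{-1}$ gives $ab\,\frac{dq}{dz}=0$. Since
$\deg q<p$, the polynomial $q$ is constant. Thus
$\Gamma(\widehat X,\OO)=\KK$.

On a one-dimensional $\g$-module the commutator $E_{41}=[E_{42},E_{21}]$
acts by zero. As $E_{41}^{[p]}=0$, so does $E_{41}^p-E_{41}^{[p]}$. But
$\chi(E_{41})^p=1$, so the $p$-character is not $\chi$. $\Box$

\section{Line bundles and representations}

We return to an arbitrary $G$ and a smooth subvariety $X\subseteq\B$
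with ideal sheaf $\II$.

\subsection{Exponentials}

\subsubsection{Lemma}\label{exp}
Let $h$ be a section of $\II^2$ on an open set $U$. There is a unique
function $u=\exp(h)$ on $\widehat X\cap U$ such that $u|_X=1$ and
$D(u)=D(h)u$ for all local vector fields $D$ on $U$. It is invertible,
and $\exp(h+h')=\exp(h)\exp(h')$.

\subsubsection{Proof}
A solution $u$ is invertible because $u-1$ is nilpotent. By the Leibniz
rule, the product of solutions for $h$ and $h'$ is a solution for
$h+h'$.

{\em Uniqueness.} The ratio $w$ of two solutions equals $1$ on $X$ and
is killed by all vector fields. At a closed point of $X$, choose local
parameters $t_1,\ldots,t_n$ of $\B$ with $\II=(t_1,\ldots,t_r)$. The
Taylor series of $w$ lies in
$\KK[[t_1,\ldots,t_n]]/(t_1^p,\ldots,t_r^p)$. For $i\leq r$ it has
degree less than $p$ in $t_i$ and is killed by
$\partial/\partial t_i$, so it does not involve $t_i$. It is therefore
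the Taylor series of $w|_X=1$, and $w=1$.

{\em Existence.} By uniqueness we may work locally, where $h$ is a
finite sum of products $ab$ with $a,b\in\II$. Since solutions multiply,
we may assume $h=ab$. Take $u=\sum_{k=0}^{p-1}h^k/k!$. Then
$$D(h)u-D(u)=\frac{h^{p-1}D(h)}{(p-1)!}
=\frac{a^pb^{p-1}D(b)+a^{p-1}b^pD(a)}{(p-1)!},$$
which is zero on $\widehat X$. $\Box$

\subsection{Construction of representations}

\subsubsection{Definition}
Let $X$ be $\chi$-nice. For every primitive $f$, defined on an open set
$U$, take the trivial line bundle on $\widehat X\cap U$ with a generator
denoted $e^f$. By Proposition~\ref{prim} these open sets cover $X$, and
$f-g\in\II^2$ for any two primitives. We glue by
$$e^f=\exp(f-g)\,e^g.$$
The cocycle condition holds by Lemma~\ref{exp}, so we obtain a line
bundle $\EE$ on $\widehat X$. All primitives are used, so no choice is
involved. The transition functions equal $1$ on $X$, so $\EE|_X=\OO_X$.

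\subsubsection{Theorem}\label{main}
Let $X\subseteq\B$ be $\chi$-nice, $Z$ be any subscheme of $X$, and
$\FF_\lambda$ be a $G$-equivariant line bundle on $\B$. The formula
\begin{equation}\label{action}
x\cdot(s\otimes e^f)=\bigl(\rho(x)s+x(f)s\bigr)\otimes e^f
\end{equation}
makes $(\FF_\lambda\otimes\EE)|_{\widehat Z}$ a sheaf of $\ug$-modules.
In particular, $\Gamma(\widehat Z,\FF_\lambda\otimes\EE)$ is canonically
a $\ug$-module.

\subsubsection{Proof}
Write $\rho_f(x)=\rho(x)+x(f)$. If $g$ is another primitive and
$u=\exp(f-g)$, then $x(u)=x(f-g)u$. Hence
$$\rho_g(x)(us)=u\bigl(\rho(x)+x(f-g)+x(g)\bigr)s=u\,\rho_f(x)s,$$
and (\ref{action}) does not depend on the primitive. It is a
representation of $\g$ because, by (\ref{rho}),
$$[\rho_f(x),\rho_f(y)]=\rho([x,y])+x(y(f))-y(x(f))=\rho_f([x,y]).$$

Apply (\ref{jac}) to $A=x(f)$ and $B=\rho(x)$. The operator
$\mathrm{ad}(TA+B)$ sends a function $a$ to $x(a)$. So
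$(\mathrm{ad}(TA+B))^{p-1}(A)=x^{[p]}(f)$, which does not involve $T$,
and
$$\rho_f(x)^p=x(f)^p+\rho(x^{[p]})+x^{[p]}(f)=x(f)^p+\rho_f(x^{[p]}).$$
Finally, $x(f)-\chi(x)$ lies in the ideal of $Z$, so its $p$-th power
vanishes on $\widehat Z$. There we get
$\rho_f(x)^p-\rho_f(x^{[p]})=\chi(x)^p$. $\Box$

\subsection{Removing the twist}

\subsubsection{Corollary}\label{untwisted}
A trivialization of $\EE|_{\widehat Z}$ makes
$\Gamma(\widehat Z,\FF_\lambda)$ a $\ug$-module, whose isomorphism class
does not depend on the trivialization. A trivialization exists in each
of the following cases.
\begin{enumerate}
\item $\chi=0$.
\item $Z$ is affine, for instance finite.
\item $X=P\cdot\fb\subseteq\spr$, where $P$ is a parabolic subgroup
containing the Borel subgroup of $\fb$.
\end{enumerate}

\subsubsection{Proof}
The first claim follows from Theorem~\ref{main}. In case (1), the
function $0$ is a primitive, and $e^0$ generates $\EE$.

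In case (2), the scheme $\widehat Z$ is finite over the Frobenius twist
of $Z$, hence affine. So the section $1$ of $\EE|_Z$ lifts to
$\widehat Z$. The lift generates $\EE|_{\widehat Z}$ by Nakayama's
lemma.

In case (3), $\fp=\mathrm{Lie}\,P$ is spanned by the $P$-conjugates of
$\fb$, so $\chi(\fp)=0$. Thus $\chi$ is a cotangent vector to $G/P$ at
the base point $o$. Choose a function $f$ near $o$ with $f(o)=0$ and
$x(f)(o)=\chi(x)$ for all $x\in\g$. Since $X$ is the fiber of
$\B\rightarrow G/P$ over $o$, the pullback of $f$ is a primitive on a
neighborhood of the whole of $X$. So $X$ is $\chi$-nice and $\EE$ is
trivial. $\Box$

\section{Concluding remarks}

\subsection{Dimensions}
The twist does not change Euler characteristics. Let $Z$ be closed in
$\B$, and let $\JJ$ be its ideal in $\widehat Z$. Filter
$\FF_\lambda|_{\widehat Z}$ and $(\FF_\lambda\otimes\EE)|_{\widehat Z}$
by the powers of $\JJ$. Since $\EE|_Z=\OO_Z$, both finite filtrations
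have the quotients $(\JJ^k/\JJ^{k+1})\otimes\FF_\lambda|_Z$.

By Serre vanishing, the two spaces of global sections then have the same
dimension when $\FF_\lambda$ is a sufficiently high power of an ample
bundle. In that range Theorem~\ref{main} gives modules of exactly the
dimension predicted by $(\ast)$.

\subsection{The original argument}

\subsubsection{}
The gap is in the last step of the proof of \cite[Theorem 4.2.3]{mr}. A
line bundle on $\widehat X$ is obtained there from a trivial line bundle
by taking the quotient by a groupoid, and is then identified with
$\OO_{\widehat X}$. This requires a trivializing section compatible with
the whole groupoid. The section exhibited is only shown to be compatible
with the central subgroup, the Frobenius kernel of the multiplicative
group. By Theorem~\ref{false} the step cannot be repaired. Together with
Corollary~\ref{untwisted}, that theorem also shows that $\EE$ is
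nontrivial for the threefold of \ref{example}.

\subsubsection{}
In \cite[5.3.1]{mr} it is asked when $p^{\mathrm{codim}\,X}$ divides the
dimension of $\Gamma(\widehat X,\FF)$ for a line bundle $\FF$. It is not
enough that $X$ be $\chi$-nice: the threefold of \ref{example} has
codimension $3$ in $\B$, while $\dim\Gamma(\widehat X,\OO)=1$.

\begin{thebibliography}{9}

\bibitem{bb} R. Bezrukavnikov, A. Braverman, {\em Geometric Langlands
correspondence for ${\mathcal D}$-modules in prime characteristic: the
$GL(n)$ case}, Pure Appl. Math. Q. {\bf 3} (2007), 153--179;
arXiv:math/0602255.

\bibitem{bmr} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin,
{\em Localization of modules for a semisimple Lie algebra in prime
characteristic}, Ann. of Math. {\bf 167} (2008), 945--991;
arXiv:math/0205144.

\bibitem{jac} N. Jacobson, {\em Lie Algebras}, Interscience, New York,
1962.

\bibitem{kat} N. Katz, {\em Algebraic solutions of differential
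equations ($p$-curvature and the Hodge filtration)}, Invent. Math.
{\bf 18} (1972), 1--118.

\bibitem{lsz} G. Lan, M. Sheng, K. Zuo, {\em Nonabelian Hodge theory in
positive characteristic via exponential twisting}, Math. Res. Lett.
{\bf 22} (2015), 859--879; arXiv:1312.0393.

\bibitem{mr} I. Mirkovi\'c, D. Rumynin, {\em Geometric representation
theory of restricted Lie algebras of classical type},
arXiv:math/9909058. Journal version: {\em Geometric representation
theory of restricted Lie algebras}, Transform. Groups {\bf 6} (2001),
175--191.

\bibitem{ov} A. Ogus, V. Vologodsky, {\em Nonabelian Hodge theory in
characteristic $p$}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 106}
(2007), 1--138.

\end{thebibliography}
\end{document}
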